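\documentclass[pre,aps,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{\mathcal N}
\newcommand{\bn}{\boldsymbol\nabla}

\begin{document}

\title{Steady or singular: exact stability boundary of an active Kardar-Parisi-Zhang surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The active Kardar-Parisi-Zhang (KPZ) equation supplements the KPZ nonlinearity $\lambda$ by a nonlocal term $\lambda_1$ and a chiral term $\lambda_2$. In two dimensions, one-loop renormalization divides its parameter plane along an ellipse into a stable, logarithmically rough region and an unstable region. We treat the stability problem without any expansion. We prove that all smooth, localized, noiseless surfaces stay smooth forever if and only if $\lambda_1/\lambda$ lies outside the strip $[-1,-1/3)$, whatever the chirality. Outside the closure of this strip, a periodic surface driven by spatially smooth noise has a steady state at every coupling strength, with a curvature bound independent of its size. On the edge $\lambda_1=-\lambda$ it becomes singular with probability one, even where logarithmic roughness had been predicted. Singularities also occur in higher dimensions, inside the perturbatively smooth phase.
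\end{abstract}

\maketitle

The Kardar-Parisi-Zhang (KPZ) equation~\cite{kpz} describes growth with a velocity fixed by the local slope. In two dimensions (2D) its coupling runs away under renormalization. The surface is nevertheless well defined at every coupling, because the height obeys a maximum principle. Nonlocal growth laws~\cite{krug,somen} generally lack this protection. For them, the existence of a nonequilibrium steady state (NESS) has to be settled before its scaling can be discussed.

Jana, Haldar and Basu~\cite{jhb} introduced a nonlocal extension of the KPZ equation, the active KPZ (a-KPZ) equation. Their one-loop renormalization group (RG) analysis gives a stable region with height variance $\Delta\sim[\ln(L/a)]^\mu$, where $L$ is the size, $a$ is a cutoff and $\mu$ is nonuniversal. In the remaining region the flow runs away, and they conjectured an algebraically rough phase. Jana and Basu~\cite{jb} then applied one-loop mode-coupling theory (MCT) to the achiral equation. They predicted a crumpled phase in part of the runaway region, and expected chirality to suppress it. Neither method controls large fluctuations, so neither can decide whether a NESS exists.

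In this Letter we find the exact boundary between regular and singular dynamics of the 2D a-KPZ equation,
\begin{align}
\partial_t h={}&\nu\nabla^2h+\frac{\lambda}{2}(\bn h)^2+\lambda_1Q_{ij}(\nabla_ih\nabla_jh)\nonumber\\
&+\lambda_2Q_{ij}e_{jm}(\nabla_ih\nabla_mh)+\eta .\label{akpz}
\end{align}
Here $\nu>0$, $Q_{ij}=\nabla_i\nabla_j/\nabla^2$, and $e$ is the antisymmetric unit matrix. The noise is Gaussian, with $\langle\eta({\bf x},t)\eta({\bf 0},0)\rangle=2DR({\bf x})\delta(t)$. The kernel $R$ is smooth, for example a periodized Gaussian of width $a$, and it provides the only cutoff. We write $\gamma_{1,2}=\lambda_{1,2}/\lambda$ and
\begin{equation}
\alpha_n=\lambda+n\lambda_1,\qquad \theta=\nabla^2h,\qquad\theta_\pm=\max(\pm\theta,0).
\end{equation}
The following results hold for every $\nu$ and $\lambda_2$.

{\bf (I)} Let $D=0$ on the infinite plane. Call a surface localized if $h$ and all its derivatives are square integrable. Every localized initial surface has a localized solution for all times if and only if $\alpha_1\alpha_3>0$ or $\alpha_3=0$. For $\lambda\neq0$, finite-time singularities therefore occur exactly in the strip
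\begin{equation}
-1\le\gamma_1<-\tfrac13 .\label{strip}
\end{equation}

{\bf (II)} Let $\alpha_1\alpha_3>0$, and fix the sign of $h$ so that $\alpha_1,\alpha_3>0$. On a periodic substrate of any size $L$, and for any $D>0$, solutions almost surely exist forever, and a NESS exists. In every NESS,
\begin{equation}
\big\langle e^{\beta\theta_-^3}\big\rangle\le C\quad\text{for }\beta<\frac{\alpha_3}{3\sigma^2},\qquad \Delta\le CL^4 .\label{tail}
\end{equation}
The brackets include a spatial average, and $\sigma^2=2D\nabla^4R({\bf 0})$. The constant $C$ depends only on $\beta$, $\sigma$, $\lambda$ and $\lambda_1$. For the periodized Gaussian, $\sigma$ converges as $L\to\infty$, so $C$ is uniform in $L\ge a$.

{\bf (III)} Let $\lambda_1=-\lambda\ne0$ and $D>0$ on a periodic substrate, with all Fourier coefficients of $R$ positive. From any initial surface the solution almost surely becomes singular, at a time whose distribution has an exponentially bounded tail. There is no NESS.

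We now explain the mechanisms. Complete proofs are in the Supplemental Material (SM).

The Laplacian of Eq.~(\ref{akpz}) is
\begin{align}
\partial_t\theta={}&\nu\nabla^2\theta+\frac{\alpha_1}{2}\nabla^2(\bn h)^2\nonumber\\
&+\bn\cdot[\theta(\lambda_1+\lambda_2e)\bn h]+\nabla^2\eta .\label{cons}
\end{align}
The a-KPZ nonlinearity is thus a sum of three familiar ones. The $\alpha_1$ term is of KPZ type. The $\lambda_1$ term is the Keller-Segel aggregation term~\cite{ks} for a density $\theta$, which by itself causes collapse~\cite{jl}. The chiral term is the 2D Euler term for a vorticity $\theta$. Expanding the derivatives gives
\begin{equation}
\partial_t\theta=\nu\nabla^2\theta+{\bf b}\cdot\bn\theta+\alpha_1|S|^2+\frac{\alpha_3}{2}\theta^2+\nabla^2\eta ,\label{curv}
\end{equation}
where ${\bf b}=(\alpha_2+\lambda_2e)\bn h$ and $S$ is the traceless part of the Hessian of $h$. Chirality enters only through the drift, and both source terms have a definite sign.

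We first consider $\alpha_1,\alpha_3>0$. The two sources then push $\theta$ upward, so $\theta$ is bounded below. Such one-sided bounds are known for the heat and Burgers equations~\cite{liyau,boritchev}. With noise, It\^o's formula gives in any NESS
\begin{equation}
\langle\theta_-^{p+1}\rangle\le\frac{\sigma^2p(p-1)}{p\alpha_3-2\alpha_2}\,\langle\theta_-^{p-2}\rangle\label{rec}
\end{equation}
for integers $p\ge3$ with $p\alpha_3>2\alpha_2$. This yields the bound (\ref{tail}), whose cubic exponent matches the gradient tail of forced Burgers turbulence~\cite{gm}.

A lower bound on $\theta$ does not exclude collapse. It controls only $\int|\theta|$, which is scale invariant in 2D, and it also holds at $\alpha_1=0$, where collapse does occur. The main step is therefore a second maximum principle. Let $P_\tau=e^{\tau\nabla^2}$ and
\begin{equation}
N=\sup_{{\bf x},\,\tau>0}\tau^{1-\delta}|P_\tau\theta({\bf x})| ,\label{Ndef}
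\end{equation}
which is a H\"older seminorm of $h$ with a small exponent $2\delta$. Suppose that the supremum is attained at $({\bf x},\tau)$ and that $\theta_-$ is negligible there. Stationarity in $\tau$ then forces $\theta$ to be concentrated within a distance $\sqrt{\delta\tau}$ of ${\bf x}$. Such a lump carries a slope energy of order $\ln(1/\delta)$, and the KPZ term depletes it at a rate proportional to $\alpha_1\ln(1/\delta)$. All other terms stay bounded as $\delta\to0$. Any $\alpha_1>0$ therefore wins for small enough $\delta$, regardless of the mass of the lump. Without noise the result is
\begin{equation}
dN/dt\le C\|\theta_-\|_\infty N ,\label{bkm}
\end{equation}
and a bounded $N$ implies smoothness. The strategy of examining the point where a H\"older bound would first fail comes from work on the critical quasi-geostrophic equation~\cite{knv,ctv}. There the gain is supplied by dissipation; here it is supplied by the nonlinearity.

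Next we consider the strip (\ref{strip}). The chiral term vanishes on radially symmetric surfaces. The slope $U=\partial_rh$ of such a surface obeys, without noise and in $d$ dimensions,
\begin{equation}
\partial_tU=\nu\,\partial_r\Big(\partial_rU+\frac{d-1}{r}U\Big)+\alpha_2U\partial_rU+(d-1)\lambda_1\frac{U^2}{r}.\label{rad}
\end{equation}
A weighted integral $J$ of $U$ satisfies $dJ/dt\ge cJ^2-C\nu^2$ whenever
\begin{equation}
(d-1)|\lambda_1|>|\lambda+2\lambda_1| ,\label{crit}
\end{equation}
and also when $d=2$ and $\lambda_1=-\lambda\neq0$. In 2D, (\ref{crit}) is the condition $\alpha_1\alpha_3<0$. For $\lambda_1>0$, any Gaussian pit deeper than a constant times $\nu/\lambda_1$ blows up, whatever its width. For $d=2$ and $\alpha_2\ne0$, Eq.~(\ref{rad}) also has the exact solution
\begin{equation}
h=\frac{2\nu}{\alpha_2}\ln\Big[r^2+4\nu\frac{\alpha_1}{\alpha_2}(t-t_*)\Big].\label{exact}
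\end{equation}
Its core spreads if $\alpha_1/\alpha_2>0$ and collapses at $t=t_*$ if $-1<\gamma_1<-1/2$. It is an analog of the explicit Keller-Segel singularity of Ref.~\cite{brenner}.

\begin{table}[b]
\caption{The achiral 2D equation. MCT places crumpling in $-1.043<\gamma_1<-0.142$~\cite{jb}. The last column holds for every $\gamma_2$. ``Singular'' refers to result (I), and also to (III) at $\gamma_1=-1$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Range & One-loop RG~\cite{jhb} & This work\\ \hline
$\gamma_1<-1.383$ & logarithmic & NESS exists\\
$-1.383<\gamma_1<-1$ & runaway & NESS exists\\
$-1\le\gamma_1<-1/3$ & runaway & singular\\
$-1/3<\gamma_1<0.161$ & runaway & NESS exists\\
$\gamma_1>0.161$ & logarithmic & NESS exists
\end{tabular}
\end{ruledtabular}
\end{table}

We now compare with the perturbative phase diagram; see Table~\ref{tab}. Reference~\cite{jhb} finds the Gaussian fixed point stable when
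\begin{equation}
{\cal A}=\tfrac98\gamma_1^2+\tfrac{11}8\gamma_1+\tfrac14\gamma_2^2-\tfrac14>0 ,
\end{equation}
that is, outside an ellipse. Result (II) supplies a NESS at all coupling strengths in the whole achiral logarithmic region. It does the same in two parts of the runaway region, where it shows that the roughness is at most algebraic.

The strip (\ref{strip}), on the other hand, cuts through the ellipse and extends to infinite chirality. For $\gamma_2^2>193/72$ its entire cross section has ${\cal A}>0$. Chirality thus stabilizes the RG flow without removing the singularities. On the rays $\gamma_1=-1$, $|\gamma_2|>\sqrt2$, the RG predicts a logarithmically rough NESS, whereas by (III) the continuum equation has none.

A heuristic estimate suggests why the loop expansion misses this. The cost $\int\eta^2/4D$ of digging a supercritical pit is of order $\nu^3/(\lambda^2D)\sim1/g$, where $g$ is the RG coupling. Such events have weight $e^{-{\rm const}/g}$. Inside the strip we therefore expect the logarithmic scaling to describe a long-lived transient.

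At $d>2$ the chiral term is absent, and the one-loop flow leads to a smooth phase from any initial coupling if $\gamma_1<-1.383$ or $\gamma_1>0.161$~\cite{jhb}. Condition (\ref{crit}) gives noiseless singularities for all $\gamma_1<-1/(d+1)$, which covers the first of these ranges. For $d>3$ it also gives them for $\gamma_1>1/(d-3)$. At $\gamma_1=1$, Eq.~(\ref{rad}) is the radial model of Plech\'a\v c and \v Sver\'ak~\cite{ps}. They proved regularity for compactly supported radial data at $d\le4$ and found blow-up numerically at $d>4$, in agreement with (\ref{crit}).

In summary, two straight lines, $\lambda+\lambda_1=0$ and $\lambda+3\lambda_1=0$, separate regular from singular dynamics of the 2D a-KPZ equation at all couplings and chiralities. Several questions remain open. We have not proved uniqueness of the NESS or the RG values of $\mu$, and the bound on $\Delta$ is too weak to exclude crumpling. In the interior of the strip our singularities are radial and noiseless, and we have not proved that they survive noise. The noisy borderline case $\gamma_1=-1/3$ is also open. Finally, a lattice cutoff acting on the nonlinearity defines a different model, to which these proofs do not apply.

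\clearpage
\onecolumngrid
\begin{center}
\textbf{\LARGE Supplemental Material}
\end{center}

\section{Curvature equation}

We write $\|\cdot\|_p$ for the $L^p$ norm and $H^s$ for the Sobolev spaces. Constants $c,C$ may change from line to line, and a subscript $L$ marks dependence on the size. On a periodic substrate we subtract the mean height, which does not affect the other modes. The map $h\to-h$ reverses the signs of $\lambda,\lambda_1,\lambda_2$, and we use it freely.

The nonlinear terms of Eq.~(\ref{akpz}) equal $Q_{ij}T_{ij}(\bn h)$, where
\begin{equation}
T_{ij}({\bf p})=\frac\lambda2\delta_{ij}p^2+\lambda_1p_ip_j+\lambda_2p_ie_{jm}p_m,\qquad T_{ii}=\alpha_1p^2\ \text{ in 2D}.
\end{equation}
Their Laplacian is $\cN(h)=\nabla_i\nabla_jT_{ij}(\bn h)$. Since $\nabla_i(\nabla_ih\nabla_mh)=\theta\nabla_mh+\frac12\nabla_m(\bn h)^2$ and $e_{jm}\nabla_j\nabla_m=0$, we obtain Eq.~(\ref{cons}). Using
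\[
\tfrac12\nabla^2(\bn h)^2=\bn h\cdot\bn\theta+|S|^2+\tfrac12\theta^2
\]
then gives
\begin{equation}
\cN(h)={\bf b}\cdot\bn\theta+\alpha_1|S|^2+\frac{\alpha_3}2\theta^2,\qquad \bn\cdot{\bf b}=\alpha_2\theta ,\label{Nloc}
\end{equation}
which is Eq.~(\ref{curv}).

The local theory is standard. Let $X$ be the mean-free solution of $\partial_tX=\nu\nabla^2X+\eta$ with $X(0)=0$; without noise, $X=0$. The field $X$ is smooth in space. The supremum of each norm $\|X\|_{C^n}$ over $[s,s+3]$ is bounded in probability, uniformly in $s$. The remainder $u=h-X$ obeys
\begin{equation}
\partial_tu=\nu\nabla^2u+Q_{ij}T_{ij}(\bn u+\bn X).\label{ueq}
\end{equation}
The operator $Q_{ij}$ is bounded on every $H^s$. In 2D the product of two $H^1$ functions lies in $H^{1/2}$, and the heat flow maps $H^{1/2}$ to $H^2$ with norm $O(t^{-3/4})$.

The contraction principle therefore gives a unique solution from $H^2$ data up to a time $T^*$. It depends continuously on the data and is smooth in space for $t>0$. The local existence time and the higher norms at positive times are controlled by $X$ and the initial $H^2$ norm. If $T^*<\infty$, the $H^2$ norm diverges at $T^*$.

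To exclude this it suffices to bound $\|\theta\|_2$. On a periodic substrate this follows from the Poincar\'e inequality. On the plane it follows from $d\|h\|_2/dt\le C\|\bn h\|_4^2\le C\|h\|_2^{1/2}\|\theta\|_2^{3/2}$.

\section{One-sided curvature bound}

Let $\alpha_1\ge0$ and $\alpha_3>0$ on a periodic substrate, and set $Z_p=L^{-2}\int\theta_-^p$. Fix an integer $p\ge3$ with $p\alpha_3>2\alpha_2$, and apply It\^o's formula to Eq.~(\ref{curv}). The viscous term and the $|S|^2$ term contribute nonpositive amounts. By (\ref{Nloc}), the drift contributes $\int{\bf b}\cdot\bn\theta_-^p=\alpha_2\int\theta_-^{p+1}$. Hence, for $t<T^*$,
\begin{equation}
dZ_p\le\Big[-\Big(\frac{p\alpha_3}2-\alpha_2\Big)Z_{p+1}+\frac{\sigma^2}2p(p-1)Z_{p-2}\Big]dt+d{\cal M},\label{ito}
\end{equation}
where ${\cal M}$ is a local martingale whose quadratic variation grows at a rate of at most $\sigma^2p^2Z_{p-1}^2$.

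By H\"older's inequality, the bracket is at most $C-cZ_p^{1+1/p}$, with $c,C$ depending only on $p,\sigma,\lambda,\lambda_1$. Let $z(t)$ be the expectation of $Z_p(t)$ on the event $t<T^*$. Stopping, Fatou's lemma and Jensen's inequality give
\[
z(t)+c\int_s^tz^{1+1/p}\le z(s)+C(t-s)\qquad(s<t).
\]
Comparison with the corresponding ordinary differential equation gives, for every initial surface,
\begin{equation}
z(t)\le C\qquad(t\ge1).\label{down}
\end{equation}
Moreover, $Z_p(t)+C(s+3-t)$ is a nonnegative local supermartingale on $[s,s+3]$. Its maximal inequality reads
\begin{equation}
{\rm Prob}\Big[\sup_{s\le t\le s+3,\ t<T^*}Z_p(t)>M\Big]\le\frac{z(s)+3C}{M}.\label{maxi}
\end{equation}

\section{H\"older bound}

\subsection{Maximum principle}

Let $G_\tau({\bf y})=(4\pi\tau)^{-1}e^{-y^2/4\tau}$ be the kernel of $P_\tau$, and $G=G_1$. We regard periodic functions as functions on the plane. Let $\vartheta=\nabla^2u$, and define $N$ by Eq.~(\ref{Ndef}) with $\vartheta$ in place of $\theta$.

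\medskip
\noindent{\bf Lemma.} {\em Let $\alpha_1>0$. There are $\delta\in(0,1/4]$ and $C$, depending only on $\lambda,\lambda_1,\lambda_2$, with the following property. Let $u$ and $X$ be smooth and bounded, with bounded derivatives. Suppose that $N>0$ is attained at $({\bf x},\tau)$. Put
\[
\omega=|P_\tau\vartheta({\bf x})|,\qquad k=\|P_\tau\vartheta_-\|_\infty,\qquad Y^2=\|\bn\bn X\|_\infty^2+\|\bn X\|_\infty\|\bn\bn\bn X\|_\infty .
\]
Then}
\begin{equation}
{\rm sgn}[P_\tau\vartheta({\bf x})]\;P_\tau\cN(u+X)({\bf x})\le-\alpha_1\omega^2+C(\omega k+Y^2).\label{lemma}
\end{equation}

\noindent{\em Proof.} Both sides transform alike under rescalings of length and height. We may therefore take ${\bf x}={\bf 0}$ and $\tau=\omega=1$, so that $|P_s\vartheta|\le s^{\delta-1}$ everywhere, for all $s>0$. In this proof $c$ denotes numerical constants, independent of $\delta$ and of the couplings.

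{\em Reduction to two slope integrals.} Split $u=P_1u+f$. Then
\[
f=-\int_0^1P_s\vartheta\,ds,\qquad |f|\le1/\delta .
\]
Writing $P_s=P_{s/2}P_{s/2}$ gives $|\bn P_s\vartheta|\le cs^{\delta-3/2}$ and $|\bn\bn P_s\vartheta|\le cs^{\delta-2}$. Integration over $s\ge1$ shows that $|\bn P_1u|\le c$ and $|\bn\bn P_1u|\le c$. Set
\[
{\bf v}=\bn P_1u({\bf 0}),\qquad{\bf p}=\bn u-{\bf v},\qquad{\bf q}=\bn X-\bn X({\bf 0}).
\]
Then $|{\bf p}-\bn f|\le cy$ and $|{\bf q}|\le Yy$.

By (\ref{Nloc}), removing a constant tilt changes only the drift:
\[
\cN(u+X)=\nabla_i\nabla_jT_{ij}({\bf p}+{\bf q})+\big[(\alpha_2+\lambda_2e)({\bf v}+\bn X({\bf 0}))\big]\cdot\bn(\vartheta+\nabla^2X).
\]
At the maximum $\bn P_1\vartheta({\bf 0})=0$. The last term therefore contributes at most $C(Y+Y^2)$ in magnitude to $W\equiv P_1\cN(u+X)({\bf 0})$. The first term contributes
\[
\int G\Big(\frac{y_iy_j}{4}-\frac{\delta_{ij}}2\Big)T_{ij}({\bf p}+{\bf q}).
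\]
Let $I_n=\int Gy^np^2$ and $\Lambda=|\lambda|+|\lambda_1|+|\lambda_2|$. Since $T_{ii}({\bf p})=\alpha_1p^2$,
\begin{equation}
W\le-\frac{\alpha_1}4I_0+\Lambda I_2+C(Y+Y^2),\qquad|W|\le C(I_0+I_2+Y+Y^2).\label{W}
\end{equation}

{\em The case $k>\delta$.} For $\chi=Gy^n$ with $n=0,2$, integration by parts gives
\[
\int\chi(\bn f)^2=-\int\chi f(\vartheta-P_1\vartheta)+\frac12\int f^2\nabla^2\chi .
\]
Both $\chi$ and $|\nabla^2\chi|$ are at most $cG_2$, so
\begin{equation}
I_n\le\frac2\delta\int Gy^n|\vartheta|+c\Big(1+\int G_2f^2\Big).\label{cacc}
\end{equation}
Also $m\equiv\|P_1|\vartheta|\|_\infty\le1+2k$, because $|\vartheta|=\vartheta+2\vartheta_-$. Together with $|f|\le1/\delta$ this gives $I_0+I_2\le c\delta^{-2}(1+k)$. For $k>\delta$, the second inequality in (\ref{W}) now implies (\ref{lemma}), with $C$ depending on $\delta$.

{\em The case $k\le\delta$: upper bound on $I_2$.} Now $P_1\vartheta({\bf 0})\ge-k>-1$, so $P_1\vartheta({\bf 0})=+1$. The function $\tau^{1-\delta}P_\tau\vartheta({\bf 0})$ is stationary at $\tau=1$. Since $\partial_\tau G_\tau=(y^2/4-1)G$ there, this means $\int Gy^2\vartheta=4\delta$. Adding twice the negative part, which is at most $ck$, gives
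\begin{equation}
\int Gy^2|\vartheta|\le c\delta .\label{conc}
\end{equation}
For $s\le1$ we have $G_s\le G/s$, and hence
\[
\int G_2\,(P_s|\vartheta|)^2\le\|P_s|\vartheta|\|_\infty\,P_{2+s}|\vartheta|({\bf 0})\le m^2/s .
\]
Minkowski's inequality then gives $\int G_2f^2\le4m^2\le9$. Inserting this and (\ref{conc}) in (\ref{cacc}) yields $I_2\le c$, uniformly in $\delta$.

{\em The case $k\le\delta$: lower bound on $I_0$.} For $s\le1$, Eq.~(\ref{conc}) gives
\[
sP_s\vartheta({\bf 0})=\int G\vartheta\,e^{-y^2(1/s-1)/4}\ge1-\frac{c\delta}s .
\]
Divide by $s$, integrate over $\delta\le s\le1$, and use $\vartheta=\bn\cdot{\bf p}$:
\[
\ln\frac1\delta-c\le\int_\delta^1P_s\vartheta({\bf 0})\,ds=\int{\bf p}\cdot\boldsymbol\Psi,\qquad
\boldsymbol\Psi=\frac{{\bf y}}{2\pi y^2}\big(e^{-y^2/4}-e^{-y^2/4\delta}\big).
\]
Furthermore,
\[
\int\frac{\Psi^2}G\le2\int_0^\infty\big(e^{-y^2/4}-e^{-y^2/4\delta}\big)\frac{dy}y=\ln\frac1\delta .
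\]
The Cauchy-Schwarz inequality gives $I_0\ge\ln(1/\delta)-c$.

Finally, fix $\delta$ so small that $\frac14\alpha_1[\ln(1/\delta)-c]\ge2\alpha_1+c\Lambda$. The first inequality in (\ref{W}) becomes $W\le-2\alpha_1+C(Y+Y^2)$. Absorbing $CY\le\alpha_1+C'Y^2$ proves (\ref{lemma}). \hfill$\square$

\medskip
We apply the Lemma to a solution of (\ref{ueq}). The supremum defining $N$ is attained, since $\tau^{1-\delta}P_\tau\vartheta$ vanishes as $\tau\to0$, as $\tau\to\infty$ and, on the plane, as $|{\bf x}|\to\infty$. The function $N(t)$ is locally Lipschitz. Wherever it is differentiable, its derivative equals the time derivative of $\tau^{1-\delta}|P_\tau\vartheta({\bf x})|$ at a maximizing point. The viscous contribution is nonpositive at that point. Thus, for almost every $t$ with $N>0$,
\begin{equation}
\frac{dN}{dt}\le N\Big(-\alpha_1\omega+Ck+C\frac{Y^2}\omega\Big),\qquad\omega=N\tau^{\delta-1}.\label{Nflow}
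\end{equation}

\subsection{Square-integrable curvature}

We need the inequality
\begin{equation}
\|\vartheta\|_3^3\le48N\|\vartheta\|_2^{2\delta}\|\bn\vartheta\|_2^{2-2\delta},\label{interp}
\end{equation}
which is a case of the improved Sobolev inequalities of Ref.~\cite{ledoux}. To prove it, choose for each level $\rho>0$ the time $\tau(\rho)$ with $N\tau^{\delta-1}=\rho/2$. Where $|\vartheta|>\rho$ we have $|\vartheta-P_\tau\vartheta|>\rho/2$. Chebyshev's inequality therefore gives
\[
\|\vartheta\|_3^3\le12\int_0^\infty\|\vartheta-P_{\tau(\rho)}\vartheta\|_2^2\,d\rho .
\]
For a Fourier mode of wave number $q$, we have $\int_0^\infty\min(1,\tau q^2)^2d\rho\le4Nq^{2-2\delta}$. H\"older's inequality in Fourier space then gives (\ref{interp}).

Next, (\ref{ueq}) and (\ref{Nloc}) give
\begin{equation}
\frac12\frac d{dt}\|\vartheta\|_2^2+\nu\|\bn\vartheta\|_2^2=\int\Big[-\frac{\alpha_2}2\theta\vartheta^2+\vartheta\,{\bf b}\cdot\bn\nabla^2X+\vartheta\Big(\alpha_1|S|^2+\frac{\alpha_3}2\theta^2\Big)\Big].\label{L2}
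\end{equation}
We use the Calder\'on-Zygmund inequality $\|S\|_3\le c\|\theta\|_3$. If $X=0$, the right side is at most $C\|\vartheta\|_3^3$. On a periodic substrate with noise, it is at most $C_L(\|\vartheta\|_3^3+\|X\|_{C^3}^3)$.

\section{Regular surfaces}

\subsection{Noiseless surfaces}

We prove the regularity half of (I). If $\alpha_1=\alpha_3=0$, the right side of (\ref{L2}) vanishes; this is the 2D Navier-Stokes equation. Otherwise we may take $\alpha_1>0$ and $\alpha_3\ge0$.

The parabolic maximum principle for (\ref{curv}) gives $\|\theta_-(t)\|_\infty\le\|\theta_-(0)\|_\infty$. Equation~(\ref{Nflow}) with $Y=0$ and $k\le\|\theta_-\|_\infty$ gives (\ref{bkm}), so $N$ grows at most exponentially. Equations~(\ref{interp}) and (\ref{L2}), with Young's inequality, give
\[
\frac{d}{dt}\|\theta\|_2^2\le C_\nu N^{1/\delta}\|\theta\|_2^2 .
\]
Hence $\|\theta\|_2$ is bounded on bounded time intervals, and $T^*=\infty$.

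\subsection{Steady state}

We turn to (II), with $\alpha_1,\alpha_3>0$. Let $\Xi$ be the supremum of $\|\theta_-\|_2+\|X\|_{C^5}$ over a time interval that starts at $s$.

Since $\vartheta$ has zero mean, the maximizing $\tau$ satisfies
\[
N\le2^{1-\delta}N\,\|G^{\rm per}_{\tau/2}-L^{-2}\|_1,
\]
where $G^{\rm per}$ is the periodized kernel. The last norm tends to zero at large $\tau$, so $\tau\le\tau_L$ for a constant $\tau_L$. In this range $\omega\ge c_LN\tau^{-1/2}$, whereas $k$ and $Y$ are at most $C_L\Xi\tau^{-1/2}$. Equation~(\ref{Nflow}) thus gives $dN/dt\le-c_LN^2$ whenever $N\ge C_L\Xi$. It follows that
\begin{equation}
N(t)\le\max[N(s),C_L\Xi],\qquad N(t)\le C_L\Big(\Xi+\frac1{t-s}\Big).\label{Nbound}
\end{equation}

For every $\tau$ we also have $\|\vartheta\|_2\le LN\tau^{\delta-1}+\tau^{1/2}\|\bn\vartheta\|_2$. Optimizing gives
\[
\|\vartheta\|_2\le C_LN^{\varepsilon}\|\bn\vartheta\|_2^{1-\varepsilon},\qquad\varepsilon=\frac{1}{3-2\delta}.
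\]
With (\ref{interp}), this makes the right side of (\ref{L2}) subquadratic in $\|\bn\vartheta\|_2$. Therefore $E=\|\vartheta\|_2^2$ obeys
\begin{equation}
dE/dt+cE^{1/(1-\varepsilon)}\le C,\label{Ebound}
\end{equation}
where $c$ and $C$ depend on the model parameters and on upper bounds for $N$ and $\Xi$.

By (\ref{maxi}), $\Xi$ is almost surely finite on every bounded interval of positive times up to $T^*$. Equations~(\ref{Nbound}) and (\ref{Ebound}) then bound $\|\theta\|_2$, so $T^*=\infty$ almost surely.

Now take the interval $[s,s+3]$ with $s\ge1$. The second bound in (\ref{Nbound}) controls $N$ on $[s+1,s+3]$ by a function of $\Xi$ alone. The damping in (\ref{Ebound}) is superlinear, so the same is true of $E$ on $[s+2,s+3]$. By parabolic smoothing it is also true of $\|h(s+3)\|_{H^3}$. Equations~(\ref{down}) and (\ref{maxi}) show that $\Xi$ is bounded in probability, uniformly in $s$. The laws of $h(t)$, $t\ge4$, are therefore tight in $H^2$.

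Continuous dependence on the data makes the process Feller on $H^2$. The Krylov-Bogoliubov theorem~\cite{dpz} states that a Feller process with tight time-averaged laws has an invariant probability measure. This measure is the required NESS.

\subsection{Curvature tail and width}

Consider any NESS, and set $m_p=\langle Z_p\rangle$. By (\ref{down}) and H\"older's inequality, every $m_p$ is bounded by a constant depending only on $p,\sigma,\lambda,\lambda_1$. Integrating (\ref{ito}) over unit time and using stationarity gives (\ref{rec}). With $p=3j+2$ and large $j$, it reads
\[
m_{3j+3}\le\frac{3\sigma^2}{\alpha_3}\,[j+O(1)]\,m_{3j}.
\]
The series $\sum_j\beta^jm_{3j}/j!$ therefore converges for $\beta<\alpha_3/3\sigma^2$. This is the first bound in (\ref{tail}).

For the second, write $h={\cal G}*\theta$, where ${\cal G}$ is the periodic Green function of the Laplacian. We have $\|{\cal G}\|_2^2=L^{-2}\sum_{{\bf q}\ne0}q^{-4}=cL^2$. Since $\theta$ has zero mean, $\|\theta\|_1=2L^2Z_1$. Hence
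\[
\Delta=L^{-2}\langle\|h\|_2^2\rangle\le c\,\langle\|\theta\|_1^2\rangle\le4cL^4m_2 .
\]
This completes the proof of (II).

\section{Singular surfaces}

\subsection{Radial surfaces}

We use Kaplan's test function method~\cite{kaplan}. Take $\lambda_1>0$, $D=0$ and $d\ge2$. By uniqueness, radial data give a radial solution. Equation~(\ref{cons}) holds in any dimension, and its chiral term vanishes on radial fields. Integrating it over a ball, with $\theta=\partial_rU+(d-1)U/r$, gives (\ref{rad}).

Let $J=\int_0^\infty U\psi\,dr$, for a weight $\psi$ chosen below. Integration by parts gives
\begin{equation}
\frac{dJ}{dt}=\int_0^\infty U^2w\,dr+\nu\int_0^\infty U\zeta\,dr,\qquad
w=(d-1)\lambda_1\frac\psi r-\frac{\alpha_2}2\psi',\qquad\zeta=\psi''-\frac{d-1}r\psi' .
\end{equation}
Suppose that $w>0$, and that $K_1=\int\psi^2/w$ and $K_2=\int\zeta^2/w$ are finite. Two applications of the Cauchy-Schwarz inequality give
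\begin{equation}
\frac{dJ}{dt}\ge\frac{J^2}{2K_1}-\frac{\nu^2K_2}2 .\label{ricc}
\end{equation}

If (\ref{crit}) holds, choose $j>2$ with $j|\alpha_2|<2(d-1)\lambda_1$, and take $\psi=[r/(1+r^2)]^j$. Then $|r\psi'|\le j\psi$, so $w\ge c\psi/r$. Also $|\zeta|\le C\psi/r^2$. Thus $K_1\le C\int r\psi$ and $K_2\le C\int\psi/r^3$, and both are finite because $j>2$.

If $d=2$ and $\alpha_1=0$, then $\alpha_2=\lambda_1$, and we take $\psi=r^2(1+r^2)^{-3}$. Here $w=3\lambda_1r^3(1+r^2)^{-4}$ and $|\zeta|\le cr^2(1+r^2)^{-4}$. Again $K_1$ and $K_2$ are finite.

In both cases the boundary terms vanish and $|J|\le C\|\bn h\|_\infty$. For the pit $h=-Me^{-r^2}$, $J$ is a positive multiple of $M$. Once $J>\nu\sqrt{K_1K_2}$, Eq.~(\ref{ricc}) forces $J$ to diverge in finite time, so no global localized solution exists. The invariance ${\bf x}\to\ell{\bf x}$, $t\to\ell^2t$ extends this to pits of any width. Since $\alpha_2^2-\lambda_1^2=\alpha_1\alpha_3$, the two cases cover all remaining 2D parameters. This completes the proof of (I).

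To check (\ref{exact}), insert $U=Kr/\xi$ with $\xi=r^2+B(t-t_*)$ into (\ref{rad}) at $d=2$. The result is
\[
-KB=-8\nu K+(\alpha_2+\lambda_1)K^2+(8\nu K-2\alpha_2K^2)\,r^2/\xi ,
\]
which holds for $K=4\nu/\alpha_2$ and $B=4\nu\alpha_1/\alpha_2$.

\subsection{Noise-driven collapse}

We prove (III) with the localized virial argument used for Keller-Segel collapse~\cite{senba}. Blow-up with a different, conservative multiplicative noise was studied in Ref.~\cite{mt}. Here $\theta$ changes sign, and we control its negative part by (\ref{ito}).

Take $\alpha_1=0$ and $\lambda_1>0$, rescale to $L=1$, and use $p=3$. It suffices to show that ${\rm Prob}[T^*\le2]\ge p_0>0$, uniformly in the initial surface. The Markov property then gives ${\rm Prob}[T^*>2n]\le(1-p_0)^n$.

By (\ref{down}), with probability at least $1/2$ either $T^*\le1$ or $\|\theta_-(1)\|_3\le M_0$, for a fixed $M_0$. We therefore restart the clock from smooth data with $\|\theta_-\|_3\le M_0$.

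During $0\le t\le t_0$, add the force $(M/t_0)(F-1)$ to the right side of (\ref{cons}). Here $F\ge0$ is a trigonometric polynomial with $\int F=1$. This shifts finitely many modes of the noise, each of positive variance. By Girsanov's theorem, the shifted law has a square-integrable density with respect to the original law, independent of the initial surface. It thus suffices to choose $M,F,t_0$ so that the forced equation has $T^*\le1$ with probability at least $1/2$.

The force adds at most $3Z_2M/t_0$ to the bracket in (\ref{ito}). Apply It\^o's formula to the concave function $(1+Z_3)^{1/3}$. Its drift is at most $\sigma^2$, plus $M/t_0$ while the force acts. Its martingale part has variance rate at most $\sigma^2$. By Doob's inequality, with probability at least $3/4$,
\begin{equation}
\|\theta_+\|_1=\|\theta_-\|_1\le\|\theta_-\|_3\le M+M_1\qquad\text{for }t<\min(1,T^*),\label{mass}
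\end{equation}
where $M_1$ is independent of $M$, $F$ and $t_0$.

Fix a smooth $\phi_0\ge0$, supported in the unit disk, that equals $1-x^2$ for $x\le1/2$ and is at most $3/4$ elsewhere. Let $\phi({\bf x})=\phi_0({\bf x}/r)$ with $r$ small, and set $V=\int\phi\theta$. The martingale part of $V$ has variance rate at most $\sigma^2$. With probability at least $3/4$ it stays below a fixed $M_2$ in magnitude up to time $1$. We work on the intersection of this event with (\ref{mass}), which has probability at least $1/2$.

Apart from the force, the drift of $V$ is
\begin{equation}
\Gamma=\nu\int\theta\nabla^2\phi+\iint\kappa({\bf x},{\bf y})\theta({\bf x})\theta({\bf y}),\qquad
\kappa=-\frac12[\bn\phi({\bf x})-\bn\phi({\bf y})]\cdot(\lambda_1+\lambda_2e)\bn{\cal G}({\bf x}-{\bf y}).
\end{equation}
Near the origin $\bn{\cal G}({\bf z})={\bf z}/2\pi z^2+O(z)$. This gives two properties of $\kappa$:
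\begin{itemize}
\item Everywhere, $|\kappa|\le C\min\{r^{-2},(r|{\bf x}-{\bf y}|)^{-1}\}$.
\item For $x,y\le r/2$, $\kappa=[\lambda_1/2\pi+O(r)]/r^2$. The chiral part drops out at leading order because ${\bf z}\cdot e{\bf z}=0$.
\end{itemize}

Let $\epsilon$ be small and $M\ge\max(M_1/\epsilon,\nu)$. By (\ref{mass}), $|\Gamma|\le CM^2/r^2$ at all times. The parts of the double integral that contain $\theta_-$ are at most $CM^2/r$, since $1/z$ lies in $L^{3/2}$.

Suppose that $V\ge(1-\epsilon)M$. Since $\phi\le3/4$ for $x>r/2$, the mass of $\theta_+$ in that region is at most $4(\|\theta_+\|_1-V)\le8\epsilon M$. Its mass in $x\le r/2$ is then at least $(1-9\epsilon)M$. Consequently
\begin{equation}
\Gamma\ge\frac{M^2}{r^2}\Big[\frac{\lambda_1}{2\pi}-C\Big(\epsilon+r+\frac\nu M\Big)\Big]\ge\frac{\lambda_1M^2}{4\pi r^2},\label{push}
\end{equation}
once $\epsilon$ and $r$ are small and $M$ is large.

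We fix the parameters in the order $\epsilon,r,F,M,t_0$. We require $\pi r^2<\epsilon/8$, and take for $F$ a Fej\'er kernel with $\int\phi F>1-\epsilon/8$. For large $M$ and then small $t_0$, if the solution still exists at $t_0$,
\[
V(t_0)\ge-M_0+(1-\epsilon/4)M-Ct_0M^2/r^2-M_2\ge(1-\epsilon/2)M .
\]
As long as $V\ge(1-\epsilon)M$, Eq.~(\ref{push}) gives
\[
V(t)\ge(1-\epsilon/2)M-2M_2+\frac{\lambda_1M^2}{4\pi r^2}(t-t_0).
\]
For $M>4M_2/\epsilon$, the condition $V\ge(1-\epsilon)M$ therefore persists. But (\ref{mass}) requires $V\le(1+\epsilon)M$. Hence
\[
T^*\le t_0+\frac{8\pi\epsilon r^2}{\lambda_1M}<1
\]
for large $M$ and small $t_0$. This proves (III).

\end{document}
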